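\documentclass[10pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dd}{\mathrm{d}}

\title{\textbf{Exactly pure heralded photons at arbitrary gain\\ from backward-wave PDC}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1cm}

\begin{abstract}
We derive a single-pass parametric downconversion source that emits into exactly one pair of Schmidt modes at any gain, with time ordering fully included. It combines a backward-propagating idler, a hyperbolic-secant coupling profile of area $\pi$ and a flat-top pump travelling at the group velocity of the signal. It heralds pure photons with probability $1/4$, the largest possible value. For lossless waveguides with constant group velocities and an undepleted pump, we prove that no other design, copropagating or counterpropagating, is exactly single-mode. A finite crystal causes an exponentially small error. A relative group delay mismatch $\delta$ leaves an impurity $O(|\delta|^{3/2})$ at fixed gain, whereas for $\delta>0$ every source in the low-gain limit has an impurity of at least $2\delta/(1+2\delta)$. For the dispersion of lithium niobate we obtain a purity above $99\%$, against a low-gain limit of $96.2\%$.
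\end{abstract}

\section{Introduction}

Photonic quantum computers \cite{klm} and Gaussian boson samplers \cite{gbs} interfere light from many independent sources, each of which has to be both bright and pure. Parametric downconversion (PDC) heralds a pure photon only if signal and idler occupy a single pair of Schmidt modes. Such a source can deliver exactly one pair in at most a quarter of all pulses \cite{limits}. This optimum lies at a mean photon number of one, far outside the low-gain regime for which sources are usually designed.

At low gain the problem is well understood. Group velocity matching \cite{mosley} and a shaped nonlinearity \cite{branczyk} remove the spectral correlations, and a measured joint spectrum consistent with a purity of $99.9\%$ has been reported \cite{faleo}. Quesada and Bra\'nczyk proved that the low-gain amplitude factorizes only for Gaussian pump and phasematching functions, and only for a suitable ordering of the group velocities \cite{qb}.

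Christ, Eckstein, Mosley and Silberhorn \cite{christ} showed that the backward-wave geometry \cite{harris,canalias} gives nearly separable pairs in a much wider range of materials and wavelengths. Counterpropagating sources have since been built \cite{luo}, and a purity of $(92\pm3)\%$ has been measured in thin-film lithium niobate (LN) \cite{kellner}. Gatti and Brambilla \cite{gatti} optimized this geometry at low gain in the Gaussian approximation. When the pump is slower than the signal, as is usual, they found a residual impurity linear in the group delay mismatch.

At higher gain, time ordering changes the Schmidt modes \cite{highgain,qs} and spoils even the Gaussian design \cite{qtvs}. Several passes reduce the effect, both in frequency conversion \cite{reddy} and in PDC \cite{houde}. Recent simulations of copropagating waveguides show the purity of an apodized source first falling with gain and then recovering \cite{kumar}. To our knowledge no single-pass source has been shown to be exactly single-mode at a nonzero gain.

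In this paper we construct such a source and prove that it is unique. Its joint amplitude is deliberately correlated, in such a way that time ordering cancels the correlation. We also prove that the Gaussian value of \cite{gatti} limits all low-gain designs, and that the same cancellation overcomes this limit. The mathematical background is inverse scattering. Sum rules like Eq.~(\ref{sumrule}) are standard there, the couplings of Eq.~(\ref{rankone}) have the form of the dromions of \cite{boiti,fokas}, and the secant of area $\pi$ is the one-soliton potential \cite{satsuma}. We claim no novelty for these objects, but derive the properties that we use.

\section{The PDC state at arbitrary gain}

We use the standard model of a lossless waveguide with a classical undepleted pump and constant inverse group velocities $k_p',k_s',k_i'>0$ \cite{qtvs}. Let $\alpha(t)$ be the pump envelope and $g(z)$ the effective nonlinearity defined by the poling. Both are nonzero, square integrable and possibly complex. The forward signal $\hat a$ and the backward idler $\hat b$ obey
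\begin{equation}
\begin{aligned}
(\partial_z+k_s'\partial_t)\,\hat a&=g(z)\,\alpha(t-k_p'z)\,\hat b^\dagger,\\
(-\partial_z+k_i'\partial_t)\,\hat b&=g(z)\,\alpha(t-k_p'z)\,\hat a^\dagger .
\end{aligned}
\label{model}
\end{equation}
We introduce $x=t-k_s'z$, $y=t+k_i'z$, $K=k_s'+k_i'$ and $h(s)=g(s/K)/K$. Then
\begin{equation}
\partial_y\hat a=f\,\hat b^\dagger,\qquad \partial_x\hat b^\dagger=f^*\hat a,
\label{char}
\end{equation}
with vacuum inputs $\hat a(x,-\infty)$ and $\hat b(-\infty,y)$, and with the coupling
\begin{equation}
f(x,y)=\alpha(x-\delta s)\,h(s),\qquad s=y-x,\qquad \delta=\frac{k_p'-k_s'}{K}.
\label{coupling}
\end{equation}
The phasematching angle of \cite{christ} is given by $\tan\theta=-\delta/(1+\delta)$. We measure the gain by $N=\iint|f|^2\,\dd x\,\dd y=\|\alpha\|^2\|h\|^2$.

To solve Eq.~(\ref{char}) we integrate the first equation and insert it into the second. The part of $\hat b^\dagger(x,\cdot)$ that stems from the idler input is $V(x)\hat b^\dagger_{\rm in}$, where $V(x)$ acts on functions of $y$ and satisfies
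\begin{equation}
\frac{\dd V}{\dd x}=M_xV,\quad V(-\infty)=1,\quad
(M_x\beta)(y)=f^*(x,y)\int_{-\infty}^y f(x,y')\beta(y')\,\dd y' .
\label{prop}
\end{equation}
With $\varphi_x(y)=f^*(x,y)$ we have $\|M_x\|\le\|\varphi_x\|^2$, whose integral over $x$ is $N$. The time-ordered series for $V$ therefore converges at every gain, and $V$ is invertible. Furthermore $M_x+M_x^\dagger=|\varphi_x\rangle\langle\varphi_x|$, so that
\begin{equation}
\frac{\dd}{\dd x}V^\dagger V=V^\dagger|\varphi_x\rangle\langle\varphi_x|V .
\label{growth}
\end{equation}
The idler input contributes $S\hat b^\dagger_{\rm in}$ to the signal output, with $(S\beta)(x)=\langle\varphi_x|V(x)\beta\rangle$. By Eq.~(\ref{growth}), $S^\dagger S=V(\infty)^\dagger V(\infty)-1$, and this operator has finite trace. The Bloch--Messiah reduction \cite{braunstein,qtvs} then gives the output state
\begin{equation}
|\psi\rangle=\bigotimes_{n\ge0}\frac{1}{\cosh r_n}\sum_{j\ge0}\tanh^j r_n\,|j,j\rangle_n,\qquad r_0\ge r_1\ge\dots,
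\end{equation}
in which $\sinh r_n$ and $\cosh r_n$ are the singular values of $S$ and $V(\infty)$.

Jacobi's formula and Eq.~(\ref{growth}) give
\[
\frac{\dd}{\dd x}\ln\det V^\dagger V=\tr\left[(V^\dagger V)^{-1}V^\dagger|\varphi_x\rangle\langle\varphi_x|V\right]=\|\varphi_x\|^2 .
\]
Integration yields the sum rule
\begin{equation}
\sum_{n\ge0}\ln\cosh^2r_n=N .
\label{sumrule}
\end{equation}
The gain of the leading mode thus determines the total weight of all the others,
\begin{equation}
D=\sum_{n\ge1}\ln\cosh^2r_n=N-\ln\|V(\infty)\|^2 .
\label{defect}
\end{equation}
We call $D$ the defect. The unwanted modes are empty with probability $e^{-D}$, and they contain at most $e^D-1$ pairs on average. The source is single-mode if and only if $D=0$.

An ideal number-resolving detector finds exactly one idler photon with probability $p_1=e^{-N}\sum_n\tanh^2r_n$. The heralded photon has Schmidt weights $\lambda_n\propto\tanh^2r_n$ and purity $P=\sum_n\lambda_n^2\ge\lambda_0^2$. We have $\tanh^2r\le\ln\cosh^2r$ and $\sum_n\tanh^2r_n\ge1-\prod_n(1-\tanh^2r_n)$. Any estimate $D\le\bar D<N$ therefore implies
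\begin{equation}
P\ge\left(1+\frac{\bar D}{1-e^{\bar D-N}}\right)^{-2},\qquad p_1\ge e^{-N}\left(1-e^{-N}\right).
\label{purity}
\end{equation}

As a benchmark we determine the best purity available at low gain. Since $\|V(x)-1\|\le e^N-1$, the kernel of $S$ equals $f$ up to a relative error $O(N)$. For $N\to0$, $f$ is thus the joint temporal amplitude, and
\[
N^2P_{\rm low}=\int f(x,y)f^*(x',y)f(x',y')f^*(x,y')\,\dd x\,\dd x'\,\dd y\,\dd y' .
\]
The integrand equals $G(x,x',y,y')\,G^*(x',x,y,y')$, where
\[
G=\alpha\big((1+\delta)x-\delta y\big)\,\alpha\big((1+\delta)x'-\delta y'\big)\,h^*(y-x')\,h^*(y'-x).
\]
By the Cauchy--Schwarz inequality the integral is at most $\|G\|^2$. In sums and differences, the linear map from $(x,x',y,y')$ to the four arguments in $G$ splits into two blocks, with determinants $(1+\delta)-\delta$ and $(1+\delta)+\delta$. Hence $\|G\|^2=N^2/(1+2\delta)$, and
\begin{equation}
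P_{\rm low}\le\frac{1}{1+2\delta}\qquad(\delta>0)
\label{ceiling}
\end{equation}
for \textit{every} pump shape and poling pattern. Equality holds for $\alpha\propto e^{-t^2}$ and $h\propto e^{-\delta(1+\delta)s^2}$, for which $G$ is symmetric in $x$ and $x'$. This is the Gaussian optimum of \cite{gatti}. In the LN example of \cite{christ} the bulk group indices are about $2.27$ at 775~nm and $2.18$ at 1550~nm. Thus $\delta\approx0.02$, and no low-gain design exceeds $P\approx0.962$.

\section{Single-mode backward-wave amplification}

We first find all couplings with $D=0$. For a normalized input mode $w$ put $\beta_x=V(x)w$. Eq.~(\ref{growth}) gives
\begin{equation}
\frac{\dd}{\dd x}\ln\|\beta_x\|^2=\frac{|\langle\varphi_x|\beta_x\rangle|^2}{\|\beta_x\|^2}\le\|\varphi_x\|^2 .
\label{cs}
\end{equation}
The norm in Eq.~(\ref{defect}) is attained. Therefore $D=0$ holds exactly when, for some $w$, $\varphi_x$ is a multiple of $\beta_x$ for almost all $x$, that is, when $f(x,y)=u(x)\beta_x^*(y)$.

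In that case let $\Phi(x,y)=\int_{-\infty}^y|\beta_x|^2$. Eq.~(\ref{prop}) becomes $\partial_x\beta=|u|^2\Phi\beta$, which implies $\partial_x\Phi=|u|^2\Phi^2$. With $U(x)=\int_{-\infty}^x|u|^2$ and $W(y)=\int_{-\infty}^y|w|^2$, the solutions are $\Phi=W/(1-UW)$ and $\beta=w/(1-UW)$. As $\Phi$ is bounded, we obtain
\begin{equation}
f(x,y)=\frac{u(x)\,w^*(y)}{1-U(x)W(y)},\qquad U(\infty)W(\infty)<1 .
\label{rankone}
\end{equation}
Conversely, for any such $f$ the function $w/(1-UW)$ solves Eq.~(\ref{prop}) and gives equality in Eq.~(\ref{cs}). So Eq.~(\ref{rankone}) is necessary and sufficient for single-mode emission. It replaces the separability condition, to which it reduces at low gain.

The question is whether a pump and a crystal can produce this form. Consider
\begin{equation}
k_p'=k_s',\qquad g(z)\,\alpha(t)=
\begin{cases}
g_0\sech(g_0z), & 0\le t\le\tau,\\
0, & \text{otherwise.}
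\end{cases}
\label{design}
\end{equation}
While the pump is on, the coupling has area $\pi$. With $\kappa=g_0/K$ we have $f=\kappa\sech\kappa(y-x)$ on the strip $0\le x\le\tau$, and $N=2\kappa\tau$. Direct differentiation shows that on this strip Eq.~(\ref{char}) has the classical solution
\begin{equation}
a=e^{\kappa x}\left[1+\tanh\kappa(y-x)\right],\qquad b^*=e^{\kappa x}\sech\kappa(y-x).
\label{solution}
\end{equation}
It has no signal input, and its idler photon number grows by the factor $e^{2\kappa\tau}=e^N$. This one mode exhausts the sum rule~(\ref{sumrule}), and we arrive at our main result:
\begin{equation}
\cosh r_0=e^{\kappa\tau},\qquad r_n=0\ \ (n\ge1),\qquad P=1\qquad\text{for every }\tau>0 .
\label{main}
\end{equation}
The pump power is fixed by the area, and the pulse duration sets the gain. The signal mode is the rising exponential $e^{\kappa x}$ on $[0,\tau]$ and the idler mode is $\sech\kappa(y-\tau)$. For $2\kappa\tau=\ln2$ we have $p_1=1/4$, the optimum of \cite{limits}.

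Factors $e^{i\chi(x)}$ and $e^{i\nu y}$ preserve the form~(\ref{rankone}). The source therefore remains single-mode under any pump chirp and under a uniform phase mismatch. The frequency tuning proposed in \cite{christ} costs no purity as long as $k_p'=k_s'$.

We will also need a larger family. In time units with $\kappa=1$, every square integrable $B\ge0$ defines a single-mode coupling
\begin{equation}
f_0(x,y)=B(x)\sech\big(y-X(x)\big),\qquad \frac{\dd X}{\dd x}=B^2 ,
\label{family}
\end{equation}
as the solution $a=Be^X[1+\tanh(y-X)]$, $b^*=e^X\sech(y-X)$ shows in the same way.

We now prove that the design is unique, and we include copropagating sources with $k_s'\ne k_i'$. For these we label the fields so that $K=k_s'-k_i'>0$ and put $x=k_s'z-t$, $y=t-k_i'z$. Eq.~(\ref{char}) then holds with $f=\alpha(-x-\delta s)h(s)$ and $s=x+y$. In both geometries $f=\alpha(\xi)h(s)$ for two independent linear forms $\xi$ and $s=y-\varepsilon x$, where $\varepsilon=1$ for a backward and $\varepsilon=-1$ for a forward idler. Assume that $f$ also has the form~(\ref{rankone}), with $W(\infty)=1$.

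Suppose first that $\xi$ depends on both $x$ and $y$. Then $\int|f|\,\dd y$ is a correlation of two square integrable functions, so it is finite and continuous in $x$. It equals $|u(x)|\int|w|(1-UW)^{-1}\dd y$. Hence $w$ is integrable and $|u|$ may be taken continuous. The same holds for $|w|$, and therefore for $|f|$, $|\alpha|$ and $|h|$. A connected component of the set $|f|>0$ is now a product of open intervals both in $(x,y)$ and in $(\xi,s)$. The four directions are distinct, so the component has no boundary and is the whole plane. We may thus take logarithms in Eq.~(\ref{rankone}) and obtain Liouville's equation in the sense of distributions,
\begin{equation}
\partial_x\partial_y\ln|f|=|f|^2 .
\end{equation}
Its left side is the sum of a term in $\xi$ and a term in $s$, and its right side is $|\alpha(\xi)|^2|h(s)|^2$. Applying $\partial_\xi\partial_s$ shows that $|\alpha|$ or $|h|$ is constant on the real line. This contradicts square integrability.

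The pump must therefore travel with one of the two fields. We may take $\xi=\pm x$, since $\xi=y$ occurs only for $\varepsilon=-1$, and Eq.~(\ref{rankone}) is symmetric under the exchange of $x$ and $y$. Let $E$ be the set of $x$ for which the pump is nonzero, and define the continuous nondecreasing function
\[
R(s)=\int_{-\infty}^s|h|^2\Big/\int_s^\infty|h|^2\ \in[0,\infty].
\]
Integrating the squared modulus of Eq.~(\ref{rankone}) below and above $y$ gives, for almost all $x\in E$,
\begin{equation}
R(y-\varepsilon x)=\big(1-U(x)\big)\frac{W(y)}{1-W(y)} .
\label{odds}
\end{equation}
After removal of a null set, $U$ is strictly increasing on $E$. For $x_1<x_2$ in $E$ and $d=x_2-x_1$, it follows that $R(s-\varepsilon d)=c_dR(s)$ for all $s$, with $0<c_d<1$. For $\varepsilon=-1$ this contradicts the monotonicity of $R$.

For $\varepsilon=1$ the relation holds for all small $d>0$, by the theorem of Steinhaus that the differences of a set of positive measure cover a neighbourhood of zero. Hence $R$ is finite and positive everywhere and $\ln R$ is linear, say $R=e^{2\kappa(s-s_0)}$. This gives $|h|\propto\sech\kappa(s-s_0)$. Eq.~(\ref{odds}) shows that $1-U\propto e^{-2\kappa x}$ on $E$, so $\|\varphi_x\|^2=-\partial_x\ln(1-U)=2\kappa$ almost everywhere on $E$. Outside $E$ this derivative vanishes. Integrating it from $x_1$ to $x_2$ shows that $E\cap[x_1,x_2]$ has measure $x_2-x_1$. So $E$ is an interval up to a null set, and on it $|f|=\kappa\sech\kappa(s-s_0)$.

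Finally, the phase of Eq.~(\ref{rankone}) factorizes in $x$ and $y$. Every small translation therefore multiplies $h/|h|$ by a constant, and $h/|h|$ is a plane wave. \textit{Up to shifts in space and time, a pump phase and a uniform phase mismatch, Eq.~(\ref{design}) is the only source in this model that is exactly single-mode at any nonzero gain.} In particular, the backward wave is necessary.

\section{Tolerance analysis}

A real crystal is finite, a real pulse has smooth edges, and $\delta$ vanishes only with dispersion engineering of the kind available in thin-film LN \cite{jankowski}. We treat all three effects with one inequality. It rests on the logarithmic convexity of sums of positive terms, which is familiar from Kingman's work on positive matrices \cite{kingman}.

Let $f\ge0$, and let $f_0\ge0$ be a single-mode coupling with $N_0=\|f_0\|^2$. By Eq.~(\ref{rankone}) its normalized idler input and output modes $w$ and $\tilde w$ can be chosen nonnegative. The time-ordered series for $m(f)=\langle\tilde w|V(\infty)w\rangle$ reads
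\[
m(f)=\sum_{n\ge0}\ \int\limits_{\substack{x_1<\dots<x_n\\ y_0<\dots<y_n}}\tilde w(y_n)\,w(y_0)\prod_{j=1}^nf(x_j,y_{j-1})\,f(x_j,y_j)\ \dd^nx\,\dd^{n+1}y .
\]
It is a sum over staircase paths, with one factor $f$ at each corner. For $f=f_0$, division by $m(f_0)=e^{N_0/2}$ turns it into a probability distribution over paths. Let $\Sigma\chi$ denote the sum of a function $\chi(x,y)$ over the corners of a path. For bounded $\chi$ and real $q$, the inequality $D\ge0$ applied to $f_0e^{q\chi}$ gives
\[
\ln\big\langle e^{q\Sigma\chi}\big\rangle=\ln\frac{m(f_0e^{q\chi})}{m(f_0)}\le\frac12\iint f_0^2\left(e^{2q\chi}-1\right).
\]
Both sides are differentiable in $q$ and vanish at $q=0$. Their derivatives there must agree, so $\langle\Sigma\chi\rangle=\iint f_0^2\chi$. By monotone convergence this holds whenever $f_0^2\chi$ is integrable.

We now choose $\chi=\ln(f/f_0)$ and discard the paths that have a corner where $f_0=0$. Jensen's inequality gives $\ln m(f)\ge N_0/2+\iint f_0^2\ln(f/f_0)$. Since $\|V(\infty)\|\ge m(f)$, Eq.~(\ref{defect}) yields
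\begin{equation}
D\le\iint\left[f^2-f_0^2+f_0^2\ln\frac{f_0^2}{f^2}\right]\dd x\,\dd y .
\label{entropy}
\end{equation}
This bound has no prefactor that grows with the gain.

From here on we measure time in units of $1/\kappa$. We first cut the profile~(\ref{design}) to $|z|\le L/2$, that is, to $|s|\le l=g_0L/2$, with $\tau<2l$. For $f_0$ we take the restriction of $f$ to the rectangle $0\le x\le\tau$, $\tau-l\le y\le l$, which lies inside the crystal. Restriction to an interval $[y_1,y_2]$ preserves the form~(\ref{rankone}), with $u$ replaced by $u/(1-UW(y_1))$, so $f_0$ is single-mode. Eq.~(\ref{entropy}) bounds $D$ by the weight of the two remaining triangles. With $\sech^2s\le4e^{-2s}$ we find
\begin{equation}
D\le2\int_0^\tau\dd x\int_{l-x}^{l}\sech^2s\,\dd s\le2e^{-g_0L}\left(e^{2\tau}-1-2\tau\right).
\label{length}
\end{equation}
For $g_0L=10$ and $2\tau=\ln2$ this gives $D<2.8\times10^{-5}$, $P>0.9998$ and $p_1>0.2499$. In a 5~mm waveguide with group index $2.2$ the pulse lasts about $2.5$~ps. Its power is about 40 times the continuous-wave oscillation threshold $g_0L=\pi/2$ of a uniform crystal \cite{harris}.

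Next we keep the full secant profile and allow a mismatch $\delta$ and a smooth pump intensity $I(t)>0$ with $\int I\,\dd t=\tau$. Thus $f^2=I(x-\delta s)\sech^2s$ and $N=2\tau$. We assume either $\delta\ge0$, or $-1<\delta<0$ and $I\le1$. We define the function $X(x)$ of Eq.~(\ref{family}) through a parameter $t$,
\[
X=\int_0^tI\,\dd t',\qquad x=\frac{t+\delta X}{1+\delta},\qquad\text{so that}\quad B^2=\frac{(1+\delta)I}{1+\delta I}.
\]
Put $\sigma=y-X$ and $\Delta=(X-t)/(1+\delta)$. Then $s=\sigma+\Delta$, $x-\delta s=t-\delta\sigma$ and $f_0^2\,\dd x\,\dd y=I(t)\sech^2\sigma\,\dd t\,\dd\sigma$. In particular $N_0=N$. The substitution $q=\tanh\sigma$ gives
\[
\int\sech^2\sigma\,\ln\frac{\cosh^2(\sigma+\Delta)}{\cosh^2\sigma}\,\dd\sigma=4(\Delta\coth\Delta-1)\le\frac43\Delta^2 .
\]
With $J(d)=\int I(t)\ln[I(t)/I(t-d)]\,\dd t$, Eq.~(\ref{entropy}) becomes
\begin{multline}
D\le2\int I\ln\frac{1+\delta}{1+\delta I}\,\dd t+\int J(\delta\sigma)\sech^2\sigma\,\dd\sigma\\
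+\frac{4}{3(1+\delta)^2}\int I\,(X-t)^2\,\dd t .
\label{master}
\end{multline}

We evaluate the three terms for a flat-top pulse with edges of duration $T$. With $\ell(t)=1/(1+e^{-t/T})$, let
\begin{equation}
I(t)=\ell(t+\tfrac\tau2)-\ell(t-\tfrac\tau2)=\left(1-e^{-\tau/T}\right)\ell(\tfrac\tau2+t)\,\ell(\tfrac\tau2-t).
\label{flattop}
\end{equation}
In the first term the logarithm is at most $\delta_+(1-I)$, where $\delta_+=\max(\delta,0)$. Since $I\le\ell(\tau/2\pm t)$, we have $\int I(1-I)\le2\int\ell(1-\ell)=2T$.

In the second term $J(0)=J'(0)=0$. From $(\ln\ell)''=-\ell'/T$ and the same bound on $I$ we get
\[
J''(d)\le\frac1T\int[\ell(t)+\ell(-t)]\,\ell'(t-d)\,\dd t=\frac1T .
\]
Hence $J(d)\le d^2/2T$, which we integrate using $\int\sigma^2\sech^2\sigma\,\dd\sigma=\pi^2/6$.

In the third term we put $q=(|t|-\tau/2)/T$. Then $I\le1/(1+e^q)$ and $|X-t|=\int_{-|t|}^{|t|}\ell(t'-\tau/2)\,\dd t'\le T\ln(1+e^q)$, so that
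\[
\int I\,(X-t)^2\,\dd t\le2T^3\int_{-\infty}^\infty\frac{\ln^2(1+e^q)}{1+e^q}\,\dd q=4\zeta(3)T^3 .
\]
Together these estimates give
\begin{equation}
D\le4\delta_+T+\frac{\pi^2\delta^2}{12T}+\frac{16\zeta(3)}{3(1+\delta)^2}\,T^3 .
\label{edges}
\end{equation}
At $\delta=0$ the rise time enters only in third order. For $\delta\ne0$ the choice $T=\sqrt{|\delta|}/3$ yields
\begin{equation}
D\le4.1\,|\delta|^{3/2}\qquad\text{for all }\delta\ge-\tfrac12\text{ and every gain }N .
\label{scaling}
\end{equation}
By Eq.~(\ref{purity}), $1-P=O(|\delta|^{3/2})$ at any fixed gain. This improves on the low-gain limit~(\ref{ceiling}) by a factor that diverges as $\delta\to0^+$. For example, at $N=\ln2$ and $0<\delta\le0.01$ we obtain $p_1\ge1/4$ and $1-P\le16.5\,\delta^{3/2}<2\delta/(1+2\delta)$.

For the larger mismatch of LN it pays to let $I$ exceed one. We take the secant pulse $I=\tau\ell'(t)=(\tau/4T)\sech^2(t/2T)$, for which $X=\tau(\ell-\frac12)$. In the first term of Eq.~(\ref{master}) we use $\ln(1+\delta I)\ge\delta I-\delta^2I^2/2$, together with $\int\ell'^2=1/6T$ and $\int\ell'^3=1/30T^2$. The integral that precedes Eq.~(\ref{master}) gives $J(d)\le\tau d^2/6T^2$. In the third term, the averages of $(\ell-\frac12)^2$, $t(\ell-\frac12)$ and $t^2$ with weight $\ell'$ are $1/12$, $T/2$ and $\pi^2T^2/3$. For $\delta\ge0$ we find
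\begin{multline}
\frac D\tau\le2\ln(1+\delta)-\frac{\delta\tau}{3T}+\frac{\delta^2\tau^2}{30T^2}+\frac{\pi^2\delta^2}{36T^2}\\
+\frac{4}{3(1+\delta)^2}\left(\frac{\tau^2}{12}-\tau T+\frac{\pi^2T^2}{3}\right).
\label{sechpump}
\end{multline}
For $\delta=0.02$ and $T=0.075$ the right side is below $0.08282-0.18500\,\tau+0.10917\,\tau^2$. Table~\ref{table} lists the resulting guarantees. In its last row the impurity is at most about a quarter of the smallest value possible at low gain.

\begin{table}[htb]
\centering
\begin{tabular}{cccc}
\hline
Gain $N=2\tau$ & Defect $D$ & Purity $P$ & Heralding probability $p_1$\\
\hline
$\to0$, any design & & $\le0.962$ & $\to0$\\
$\ln2$ & $\le0.0111$ & $\ge0.956$ & $\ge0.25$\\
$\ln3$ & $\le0.0078$ & $\ge0.976$ & $\ge0.22$\\
$\ln4$ & $\le0.0049$ & $\ge0.987$ & $\ge0.18$\\
$\ln5$ & $\le0.0038$ & $\ge0.990$ & $\ge0.16$\\
\hline
\end{tabular}
\caption{Bounds for $\delta=0.02$, approximately the value for LN pumped at 775~nm. The first row is Eq.~(\ref{ceiling}). The others are evaluations of Eqs.~(\ref{sechpump}) and (\ref{purity}) for $T=0.075$ and the full secant profile.}
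\label{table}
\end{table}

This improvement differs from the familiar dominance of the leading mode in bright twin beams \cite{kumar}, where modes are weighted by $\sinh^2r_n$. The heralded weights $\tanh^2r_n$ saturate. If all $r_n$ grew in proportion, as they do when time ordering is neglected, the heralded purity could only fall with gain.

Lastly we allow an arbitrary complex error, caused for instance by imperfect poling. Let $f$ be replaced by $\tilde f$, with $\|f\|^2,\|\tilde f\|^2\le N$. By Eq.~(\ref{cs}) all forward propagators have norm at most $e^{N/2}$. Moreover $\|M_x-\tilde M_x\|\le(\|\varphi_x\|+\|\tilde\varphi_x\|)\|\varphi_x-\tilde\varphi_x\|$. Duhamel's formula then gives $\|V(x)-\tilde V(x)\|\le2\sqrt N e^N\|f-\tilde f\|$, and so $S-\tilde S$ has Hilbert--Schmidt norm at most $(e^{N/2}+2Ne^N)\|f-\tilde f\|$. In this norm the squared distance of $S$ from the operators of rank one is $\sum_{n\ge1}\sinh^2r_n$, which lies between $D$ and $e^D-1$. The triangle inequality yields
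\begin{equation}
\sqrt{\tilde D}\le\sqrt{e^D-1}+\left(e^{N/2}+2Ne^N\right)\|f-\tilde f\| .
\end{equation}
Errors in the exact design therefore affect the purity only in second order. Cutting the crystal to length $L$ gives $\|f-\tilde f\|^2\le2Ne^{-g_0L}$. At fixed gain, Eq.~(\ref{scaling}) and Table~\ref{table} thus hold for finite crystals up to corrections exponentially small in $g_0L$.

\section{Conclusion}

Backward-wave PDC was proposed as a source of nearly separable pairs at low gain. We have shown that a secant coupling of area $\pi$ and a flat-top pump matched to the signal velocity make it exactly single-mode at every gain, and that no other single-pass design has this property. Without velocity matching, the impurity at fixed gain is $O(|\delta|^{3/2})$, which for small positive $\delta$ lies below the sharp limit for all low-gain sources.

These statements neglect loss, pump depletion and group velocity dispersion. Heralding at high gain also requires an efficient number-resolving detector. The uniqueness result concerns exact single-mode operation and does not prevent other designs from coming close to it. Whether the exponent $3/2$ is optimal remains open.

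\end{document}
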